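\documentclass[10pt]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\Alt}{\operatorname{Alt}}
\newcommand{\ad}{\operatorname{ad}}

\begin{document}

\title[Functional twists from an equation in two variables]
{Functional twists of coboundary Lie bialgebras from an equation in two
variables}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of the theorem of Enriquez and Halbout
on the existence and uniqueness of functional twists for a coboundary Lie
bialgebra $(\g,r,Z)$. We solve only a diagonal restriction of the twist
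equation, which has no obstructions. The associator of the solution is then
automatically invariant and satisfies the pentagon equation, so no associator
has to be constructed beforehand. We deduce, using the
Poincar\'e--Birkhoff--Witt theorem, (a) the formal Poisson isomorphism
$\g^*\simeq G^*$ and (b) the algebra embedding
$S(\g^*)^\g\hookrightarrow U(\g^*)$.
\end{abstract}

\maketitle

\setcounter{section}{-1}
\section{Introduction}

Fix a Lie algebra $\g$, of any dimension, over a field of characteristic zero,
and an element $r\in\wedge^2\g$ for which
$$
Z=[r^{1,2},r^{1,3}]+[r^{1,2},r^{2,3}]+[r^{1,3},r^{2,3}]\in\wedge^3\g
$$
is invariant. The cobracket $\delta(a)=[a\otimes1+1\otimes a,r]$ makes $\g$ a
coboundary Lie bialgebra. Enriquez and Halbout \cite{EH} proved that $Z$ and
$r$ lift to formal functions $\varphi$ on $(\g^*)^3$ and $\rho$ on $(\g^*)^2$
satisfying Poisson versions of Drinfeld's pentagon and cocycle equations, and
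that these lifts are unique up to gauge transformations. This is Theorem
\ref{main} below.

\medskip

Their proof constructs $\varphi$ first. It takes Drinfeld's quantization of $Z$
(\cite{Dr}, Proposition 3.10), twists it into an admissible one (\cite{EH0}
and the appendix of \cite{EH}), and passes to a classical limit; a direct
cohomological construction is also mentioned. An obstruction argument then
produces $\rho$ from $\varphi$.

\medskip

In Section \ref{sect:twist} we begin with $\rho$ instead. For any $\rho$, the
cocycle equation \emph{defines} a function $\varphi$. We impose only
\begin{equation}\label{diag}
\varphi(x,x,y)=\varphi(x,y,y),
\end{equation}
which can be solved for $\rho$ without checking any compatibility condition.
The main point (Proposition \ref{key}) is that (\ref{diag}) forces $\varphi$ to
be invariant and to satisfy the pentagon equation. Thus one recursion gives
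both lifts. Prescribing the difference of the two sides of (\ref{diag}) gives
every other $\varphi$, and the uniqueness statements follow in the same way.
No quantization is involved.

\smallskip

Sections \ref{sect:poisson} and \ref{sect:theta} recover the two main
consequences drawn in \cite{EH}: the isomorphism $\g^*\simeq G^*$ and the
embedding $S(\g^*)^\g\hookrightarrow U(\g^*)$. The twisted coproduct and the
trace argument used there are those of \cite{EH}, but the
Poincar\'e--Birkhoff--Witt (PBW) theorem replaces the equivalence between
formal Poisson--Hopf algebras and Lie bialgebras. Appendix \ref{app}, which is
not used elsewhere, lifts the invariant elements of $\wedge^3\g$ that need not
come from an $r$, since Proposition 1.1 of \cite{EH} includes them.

\smallskip

The isomorphism $\g^*\simeq G^*$ goes back to Ginzburg and Weinstein \cite{GW}
for compact groups and to \cite{EEM} in the quasitriangular case. For real
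finite dimensional coboundary Lie bialgebras, Alekseev and Meinrenken
\cite{AM} linearized $G^*$ and its product smoothly, using Dirac geometry and
Moser's method. Coboundary Lie bialgebras were quantized in \cite{EH2}. We use
none of these results.

\smallskip

Our tools are classical. Solving a projected equation first and the full
equation afterwards is Kuranishi's method \cite{Ku}. Lemma \ref{linear} is the
usual computation of co-Hochschild cohomology (\cite{Dr}; see \cite{Ba} for
ordered partitions and equivariant homotopies), which \cite{EH} also uses; we
prove it with Eckmann's Laplacian \cite{Ec}. Lemma \ref{rebracket} is the
rebracketing computation behind Drinfeld's twists \cite{Dr}, variants of which
occur in \cite{EEM} and \cite{EH}. Our contribution is the use of (\ref{diag})
to obtain invariance.

\subsection*{Notation}
Let $\cO_k=\prod_{N\ge0}S^N(\g^{\oplus k})$, with its linear Poisson bracket
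and the diagonal action of $\g$. We write its elements as functions of
$x_1,\dots,x_k\in\g^*$, and $f_N$ is the component of $f$ of degree $N$. Let
$\m\subset\cO_1$ be the maximal ideal. The space
$C^k=\m^{\widehat\otimes k}\subset\cO_k$ consists of the functions that vanish
when any one variable is $0$; we put $C^0=0$. Its degree $N$ part $C^k_N$ is
zero for $N<k$, and $C^k_k=\g^{\otimes k}\supset\wedge^k\g$.

For disjoint, possibly empty, sets $I_1,\dots,I_k\subset\{1,\dots,n\}$, put
$$
f^{I_1,\dots,I_k}=f(x_{I_1},\dots,x_{I_k}),\qquad x_I=\sum_{i\in I}x_i .
$$
These insertion maps $\cO_k\to\cO_n$ preserve degrees, Poisson brackets and
the action of $\g$. Statement numbers in \cite{EH} refer to the arXiv version.

\section{Lifting $r$ and $Z$ together}\label{sect:twist}

The bracket of elements of degrees $p$ and $q$ has degree $p+q-1$. So the
series in $\cO_k$ that start in degree $\ge2$ form a group under the
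Baker--Campbell--Hausdorff product $f\star g=f+g+\frac12\{f,g\}+\cdots$.
\emph{In this section and in the appendix, $fg$ means $f\star g$}, and
$\bar f=-f$ is the inverse of $f$. We use two rules.
\begin{itemize}
\item[(R1)] The degree $N$ part of a product $fg\cdots h$ is
$f_N+g_N+\dots+h_N$ plus a Lie polynomial in components of degree $<N$.
\item[(R2)] Functions of disjoint sets of variables commute. An invariant
function of the variables $x_i$, $i\in I$, commutes with any function in which
these variables enter only through $x_I$.
\end{itemize}
The first follows by counting degrees and the second from the Leibniz rule.

A \emph{lift of $Z$} is an invariant $\varphi\in C^3$ such
that\footnote{On $\g^{\otimes3}$ we take
$\Alt=\frac14\sum_{s\in\mathfrak S_3}\operatorname{sgn}(s)s$. The constant is
not specified in \cite{EH}. It is forced by (\ref{cocycle}) in degree $3$; see
the proof of Proposition \ref{key}.} $\Alt(\varphi_3)=Z$ and
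\begin{equation}\label{pentagon}
\varphi^{1,2,34}\varphi^{12,3,4}=\varphi^{2,3,4}\varphi^{1,23,4}\varphi^{1,2,3}.
\end{equation}
A \emph{lift of $r$ relative to $\varphi$} is an element $\rho\in C^2$ such
that $\rho_2=r$ and
\begin{equation}\label{cocycle}
\rho^{1,2}\rho^{12,3}=\rho^{2,3}\rho^{1,23}\varphi .
\end{equation}

\begin{theorem}[\cite{EH}, Proposition 1.1 and Theorem 1.3]\label{main}
\leavevmode
\begin{enumerate}
\item[1)] $Z$ has a lift, and $r$ has a lift relative to every lift of $Z$.
\item[2)] If $\rho,\rho'$ are lifts of $r$ relative to the same lift of $Z$,
then for some $\lambda\in\m^3$,
$$\rho'=\lambda\cdot\rho:=\lambda^1\lambda^2\rho\,\bar\lambda^{12}.$$
\item[3)] If $\varphi,\varphi'$ are lifts of $Z$, then for some invariant
$\sigma\in C^2$,
$$\varphi'=\sigma\cdot\varphi:=
\sigma^{2,3}\sigma^{1,23}\varphi\,\bar\sigma^{12,3}\bar\sigma^{1,2}.$$
\end{enumerate}
\end{theorem}

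We use the equivariant linear maps $d:C^k\to C^{k+1}$ and $b:C^k\to C^{k-1}$
given by
\begin{align*}
df&=f^{2,\dots,k+1}+\sum_{i=1}^k(-1)^if(x_1,\dots,x_i+x_{i+1},\dots,x_{k+1})
+(-1)^{k+1}f^{1,\dots,k},\\
bf&=\sum_{i=1}^{k-1}(-1)^if(x_1,\dots,x_i,x_i,\dots,x_{k-1}).
\end{align*}
Thus (\ref{diag}) reads $b\varphi=0$. For trilinear $f$, the condition $bf=0$
says that $f(x,x,y)=f(x,y,y)=0$, that is, $f\in\wedge^3\g$. Hence
\begin{equation}\label{three}
f\mapsto(bf,\Alt f)\quad\text{is injective on }C^3_3.
\end{equation}

\begin{lemma}\label{linear}
Let $N>k\ge1$.
\begin{enumerate}
\item[(a)] The map $f\mapsto(bf,df)$ is injective on $C^k_N$.
\item[(b)] For every $f\in C^{k+1}_N$ there is a unique $u\in C^k_N$ with
$bdu=bf$ and $bu=0$. It is invariant if $f$ is.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $P^k$ be the $\QQ$-vector space whose orthonormal basis consists of the
ordered partitions of $\{1,\dots,N\}$ into $k$ nonempty blocks. Multiplying the
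tensor factors within each block identifies the coinvariants
$(\g^{\otimes N}\otimes_\QQ P^k)_{\mathfrak S_N}$ with $C^k_N$. The map $b$
comes from merging blocks $i$ and $i+1$, and $d$ from splitting block $i$ into
two nonempty blocks in all possible ways, both summed over $i$ with sign
$(-1)^i$. So $b$ and $d$ are adjoint on $P^\bullet$.

View $(I_1,\dots,I_k)$ as the flag $I_1\subset I_1\cup I_2\subset\cdots$ of
$k-1$ proper nonempty subsets. Then $(P^\bullet,-b)$ is the augmented chain
complex of the barycentric subdivision of the boundary of an $(N-1)$-simplex,
with $P^k$ in dimension $k-2$. This is an $(N-2)$-sphere, so the complex is
exact at $P^k$ for $k<N$. There the kernel of $\square=db+bd$, which is
$\ker b\cap(\operatorname{im}b)^\perp$, is zero. Therefore $\square$ is
invertible on $P^k$, and hence on $C^k_N$, for all $k<N$.

This proves (a) and the uniqueness in (b). Put $u=\square^{-1}bf$. Then
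$\square bu=b\square u=b^2f=0$, so $bu=0$ and $bdu=\square u=bf$. All these
maps are $\g$-equivariant.
\end{proof}

For any $\rho\in C^2$, let
$A(\rho)=\bar\rho^{1,23}\bar\rho^{2,3}\rho^{1,2}\rho^{12,3}$, so that
(\ref{cocycle}) means $\varphi=A(\rho)$. If one variable is set to $0$, two
factors vanish and the other two cancel. So $A(\rho)\in C^3$.

\begin{lemma}\label{rebracket}
If $\varphi=A(\rho)$ is invariant in degrees $<N$, then (\ref{pentagon}) holds
in degrees $\le N$.
\end{lemma}

\begin{proof}
We compute modulo terms of degree $>N$. By (R2), $\rho^{1,2}$ then commutes
with $\rho^{3,4}$, $\varphi^{1,2,3}$ with $\rho^{123,4}$, and
$\varphi^{2,3,4}$ with $\rho^{1,234}$. Apply (\ref{cocycle}) to one product in
two ways:
\begin{align*}
\rho^{1,2}(\rho^{12,3}\rho^{123,4})
&=\rho^{3,4}\rho^{1,2}\rho^{12,34}\,\varphi^{12,3,4}\\
&=\rho^{3,4}\rho^{2,34}\rho^{1,234}\,\varphi^{1,2,34}\varphi^{12,3,4},\\[3pt]
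(\rho^{1,2}\rho^{12,3})\rho^{123,4}
&=\rho^{2,3}\rho^{1,23}\rho^{123,4}\,\varphi^{1,2,3}\\
&=\rho^{2,3}\rho^{23,4}\rho^{1,234}\,\varphi^{1,23,4}\varphi^{1,2,3}\\
&=\rho^{3,4}\rho^{2,34}\rho^{1,234}\,
\varphi^{2,3,4}\varphi^{1,23,4}\varphi^{1,2,3}.\qedhere
\end{align*}
\end{proof}

\begin{proposition}\label{key}
\leavevmode
\begin{enumerate}
\item[(a)] A lift $\varphi$ of $Z$ is determined by $b\varphi$.
\item[(b)] If $\rho\in C^2$, $\rho_2=r$ and $bA(\rho)$ is invariant, then
$A(\rho)$ is a lift of $Z$.
\end{enumerate}
\end{proposition}

\begin{proof}
By (R1), the degree $N$ part of (\ref{pentagon}) has the form
\begin{equation}\label{Q}
d\varphi_N=Q_N(\varphi_3,\dots,\varphi_{N-1}),
\end{equation}
where $Q_N$ is a Lie polynomial in insertions of its arguments. So (a) follows
from (\ref{three}) and Lemma \ref{linear}(a), by induction on the degree.

For (b), put $\varphi=A(\rho)$. In degree $3$, (\ref{cocycle}) gives
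$$
\varphi_3=-d\rho_3+\tfrac12[r^{1,2},r^{1,3}]+[r^{1,2},r^{2,3}]
+\tfrac12[r^{1,3},r^{2,3}].
$$
The term $d\rho_3$ is a sum of tensors symmetric in two factors, so $\Alt$
kills it. The transpositions $(12)$ and $(23)$ send the middle commutator to
minus the first and minus the last. All three therefore have the same image
under $\Alt$, namely $\frac13\Alt Z=\frac12Z$. Hence $\Alt\varphi_3=Z$.

Let $a\in\g$. By hypothesis $b(a\cdot\varphi)=0$, so $a\cdot\varphi_3=0$ by
(\ref{three}). Suppose that $N>3$ and that $\varphi$ is invariant in degrees
$<N$. Then (\ref{Q}) holds by Lemma \ref{rebracket}, and its right side is
invariant. So $a\cdot\varphi_N$ is killed by $d$ as well as by $b$, and it
vanishes by Lemma \ref{linear}(a). Thus $\varphi$ is invariant, and Lemma
\ref{rebracket} gives (\ref{pentagon}) in all degrees.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
1) Let $\psi\in C^3$ be invariant. By (R1), $A(\rho)_N$ is $-d\rho_N$ plus an
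element of $C^3_N$ depending only on $\rho_2,\dots,\rho_{N-1}$. Starting from
$\rho_2=r$, Lemma \ref{linear}(b) therefore gives $\rho_3,\rho_4,\dots$ in turn
such that
$$
bA(\rho)=b\psi .
$$
By Proposition \ref{key}(b), $A(\rho)$ is a lift of $Z$. The choice $\psi=0$
shows that lifts of $Z$ exist. If $\psi$ is any lift of $Z$, then
$A(\rho)=\psi$ by Proposition \ref{key}(a), so $\rho$ is a lift of $r$ relative
to $\psi$.

2) Write $\varphi=A(\rho)=A(\rho')$. Since $(\lambda\cdot\rho)_N$ is
$d\lambda_N$ plus terms involving only $\rho$ and lower components of
$\lambda$, the same recursion gives $\lambda\in\m^3$ with
$b(\lambda\cdot\rho)=b\rho'$. Replacing $\rho$ by $\lambda\cdot\rho$ multiplies
both $\rho^{1,2}\rho^{12,3}$ and $\rho^{2,3}\rho^{1,23}$ by
$\lambda^1\lambda^2\lambda^3$ on the left and by $\bar\lambda^{123}$ on the
right. So $A(\lambda\cdot\rho)=\lambda^{123}\varphi\bar\lambda^{123}=\varphi$
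by (R2). A lowest nonzero component of $\lambda\cdot\rho-\rho'$ would have
degree $>2$ and would be killed by $b$ and, by (R1), by $d$. Lemma
\ref{linear}(a) excludes this.

3) By 1), write $\varphi=A(\rho)$ with $\rho_2=r$. For invariant
$\sigma\in C^2$, (R2) gives $\sigma\cdot\varphi=A(\rho\bar\sigma)$. If
$\sigma_2=0$, this invariant function is a lift of $Z$ by Proposition
\ref{key}(b). Its degree $N$ part is $d\sigma_N$ plus an invariant term
involving only $\varphi$ and lower components of $\sigma$. So the recursion
gives an invariant $\sigma$ with $\sigma_2=0$ and
$b(\sigma\cdot\varphi)=b\varphi'$. By Proposition \ref{key}(a),
$\sigma\cdot\varphi=\varphi'$.
\end{proof}

\begin{remark}
The proof shows that exactly one pair of lifts satisfies (\ref{diag}) and
$\rho(x,x)=0$. It is given by universal formulas with rational coefficients,
so it is functorial in $(\g,r)$. If $r=\sum_iu_i\otimes v_i$, it begins with
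$\varphi=\frac23Z+\cdots$ and
$$
\rho=r+\frac16\sum_{i,j}\big(v_i[u_i,u_j]\otimes v_j
-v_i\otimes v_j[u_i,u_j]\big)+\cdots,
$$
where the products are taken in $S(\g)$.
\end{remark}

\section{The Poisson isomorphism $\g^*\simeq G^*$}\label{sect:poisson}

In this section and the next, $\g$ is finite dimensional. The bracket of $\g^*$
is given by $\langle[\xi,\eta],a\rangle=\langle\xi\otimes\eta,\delta(a)\rangle$.
The function algebra of the formal Poisson--Lie group $G^*$ is
$\cO_{G^*}=U(\g^*)^*$. Its product is the transpose of the coproduct $\Delta$ of
$U(\g^*)$. Its Poisson bracket is the transpose of the map
$\kappa:U(\g^*)\to U(\g^*)^{\otimes2}$ which on $\g^*$ is dual to the bracket
of $\g$ and which satisfies
\begin{equation}\label{copoisson}
\kappa(uv)=\kappa(u)\Delta(v)+\Delta(u)\kappa(v).
\end{equation}

\begin{corollary}[\cite{EH}, Corollary 2.1]\label{lin}
The Poisson algebras $\cO_1=\widehat S(\g)$ and $\cO_{G^*}$ are isomorphic, by
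a continuous map whose linear part is the identity.
\end{corollary}

\begin{proof}
Let $(\rho,\varphi)$ be lifts of $(-r/2,Z/4)$. With $\ad f=\{f,\cdot\}$, define
a morphism of Poisson algebras
$$
\Delta_\rho:\cO_1\to\cO_2,\qquad \Delta_\rho(f)=e^{\ad\rho}(f^{12}).
$$
It is counital because $\rho\in C^2$. Its two iterates send $f$ to
$e^{\ad\rho^{1,2}}e^{\ad\rho^{12,3}}f^{123}$ and
$e^{\ad\rho^{2,3}}e^{\ad\rho^{1,23}}f^{123}$. These agree by (\ref{cocycle}),
since $\{\varphi,f^{123}\}=0$.

The continuous dual of $\cO_1$ is $S(\g^*)$, whose usual product is the
transpose of $f\mapsto f^{12}$. Transposing $\Delta_\rho$ gives a second
associative unital product $*$ on $S(\g^*)$. As $\ad\rho$ raises degrees,
$\ell*\ell'$ equals $\ell\ell'$ plus terms of lower degree. For $a\in\g$ we have
$\Delta_\rho(a)=a^1+a^2+\frac12\delta(a)+\cdots$, so
$$
\xi*\eta=\xi\eta+\tfrac12[\xi,\eta]\qquad(\xi,\eta\in\g^*).
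$$
The identity of $\g^*$ thus extends to a morphism of filtered algebras
$$
\iota:U(\g^*)\to(S(\g^*),*).
$$
Under the PBW identification, its associated graded is the identity. Hence
$\iota$ is an isomorphism.

The transposes of the product and bracket of $\cO_1$ are maps
$\Delta,\kappa:S(\g^*)\to S(\g^*)^{\otimes2}$. Because $\Delta_\rho$ is a
morphism of Poisson algebras, this $\Delta$ is multiplicative for $*$, and this
$\kappa$ satisfies (\ref{copoisson}) for $*$. On the generating subspace $\g^*$
they agree with the maps $\Delta,\kappa$ of $U(\g^*)$. So $\iota$ intertwines
both, and its transpose is the required isomorphism.
\end{proof}

\section{The embedding of $S(\g^*)^\g$ in $U(\g^*)$}\label{sect:theta}

\begin{theorem}[\cite{EH}, Theorem 3.3]
The restriction of $\iota^{-1}$ is a morphism of filtered algebras
$\theta:S(\g^*)^\g\to U(\g^*)$. Its associated graded is the inclusion of
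$S(\g^*)^\g$ in $S(\g^*)$; in particular, $\theta$ is injective.
\end{theorem}

\begin{proof}
It is enough to show that $\ell*\ell'=\ell\ell'$ for invariant $\ell,\ell'$.
Let $(e_i)$ be a basis of $\g\oplus\g$. Invariance implies that
$\ell\otimes\ell'$ vanishes on each $\{e_i,\cO_2\}$. Since $[e_i,e_j]$ is
antisymmetric and second derivatives are symmetric,
$\sum_i\{e_i,\partial\rho/\partial e_i\}=0$. Hence
$$
\{\rho,F\}=\sum_i\Big\{e_i,\;F\,\frac{\partial\rho}{\partial e_i}\Big\}
\qquad(F\in\cO_2).
$$
So $(\ell\otimes\ell')\circ e^{\ad\rho}=\ell\otimes\ell'$, which gives
$\ell*\ell'=\ell\ell'$.
\end{proof}

\appendix

\section{Lifts of an arbitrary invariant trivector}\label{app}

\begin{proposition}
Every $Z\in(\wedge^3\g)^\g$ has a lift, and any two lifts are related as in
Theorem \ref{main}, 3).
\end{proposition}

\begin{proof}
For invariant $\varphi\in C^3$, define the invariant function $\pi$ by
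$$
\varphi^{1,2,34}\varphi^{12,3,4}
=\varphi^{2,3,4}\varphi^{1,23,4}\varphi^{1,2,3}\pi .
$$
Setting each variable to $0$ shows that $\pi\in C^4$. Take
$\varphi_3=\frac23Z$ and $\varphi_4=0$, so that $\pi_4=0$. By (R1) and Lemma
\ref{linear}(b), we can choose invariant $\varphi_5,\varphi_6,\dots$ with
$b\pi=0$.

Suppose that $\pi$ has a lowest nonzero component $\pi_N$; then $N>4$. Modulo
terms of degree $>N$, the insertions of $\pi$ are central. Repeat the
computation of Lemma \ref{rebracket}, replacing each $\rho^{I,J}$ by
$\varphi^{I,J,K}$, where $K=\{\max J+1,\dots,5\}$. The three commutations hold
by (R2), and each use of (\ref{cocycle}) becomes a use of the definition of
$\pi$. The result is
\begin{multline*}
\varphi^{1,2,34}\varphi^{12,3,4}\,\pi^{12,3,4,5}\pi^{1,2,34,5}\\
\equiv\varphi^{2,3,4}\varphi^{1,23,4}\varphi^{1,2,3}\,
\pi^{1,2,3,45}\pi^{1,23,4,5}\pi^{2,3,4,5}.
\end{multline*}
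Using the definition of $\pi$ once more gives $d\pi_N=0$, contrary to Lemma
\ref{linear}(a). So $\pi=0$, and $\varphi$ is a lift.

The proof of Theorem \ref{main}, 3) used $r$ only to show that
$\psi=\sigma\cdot\varphi$ is a lift when $\varphi$ is a lift, $\sigma\in C^2$
is invariant and $\sigma_2=0$. We check this directly. The function $\psi$ is
invariant and lies in $C^3$, and $\Alt\psi_3=\Alt(\varphi_3+d\sigma_3)=Z$. Put
$W=\sigma^{1,2}\sigma^{12,3}\sigma^{123,4}$ and
$W'=\sigma^{3,4}\sigma^{2,34}\sigma^{1,234}$. From (R2) and
$\psi\sigma^{1,2}\sigma^{12,3}=\sigma^{2,3}\sigma^{1,23}\varphi$ we get
\begin{align*}
\psi^{1,2,34}\psi^{12,3,4}W
&=\psi^{1,2,34}\sigma^{1,2}\sigma^{3,4}\sigma^{12,34}\varphi^{12,3,4}
=W'\varphi^{1,2,34}\varphi^{12,3,4},\\[3pt]
\psi^{2,3,4}\psi^{1,23,4}\psi^{1,2,3}W
&=\psi^{2,3,4}\psi^{1,23,4}\sigma^{2,3}\sigma^{1,23}\sigma^{123,4}
\varphi^{1,2,3}\\
&=\psi^{2,3,4}\sigma^{2,3}\sigma^{23,4}\sigma^{1,234}
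\varphi^{1,23,4}\varphi^{1,2,3}\\
&=W'\varphi^{2,3,4}\varphi^{1,23,4}\varphi^{1,2,3}.
\end{align*}
So $\psi$ satisfies (\ref{pentagon}).
\end{proof}

\end{document}
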